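# Sharp bounds for splitting and collapse in the cohomology of p-nilpotent Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak n$ be the nilradical of a Borel subalgebra for a simple algebraic group in odd characteristic $p$, with Coxeter number $h$. We prove that $H^*(u(\mathfrak n),k)\cong S(\mathfrak n^*)^{(1)}\otimes H^*(\mathfrak n,k)$ as graded algebras if and only if $p>h$ in the simply laced types, and if and only if $p>h+1$ in the other types. This answers a question of Carlson and Nakano, and replaces the bound $p>2(h-1)$ of Drupieski, Nakano and Ngo by the optimal one. We also give an exact Cohen–Macaulay criterion for arbitrary restricted Lie algebras with zero $p$-map, and deduce the optimal bound on $p$ in terms of the dimension.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $p>2$. For a finite-dimensional restricted Lie algebra $\mathfrak g$, let $\mathcal U(\mathfrak g)$ and $u(\mathfrak g)$ be its ordinary and restricted enveloping algebras. Put $S_{\mathfrak g}=S(\mathfrak g^*)^{(1)}$, with generators in degree 2. For each restricted module $V$ there is a spectral sequence [FP1]

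$$E_2^{2i,j}=S^i(\mathfrak g^*)^{(1)}\otimes H^j(\mathfrak g,V)\ \Longrightarrow\ H^{2i+j}(u(\mathfrak g),V).\tag{1.1}$$

It is natural and multiplicative, and its edge map to $H^*(\mathfrak g,V)$ is pullback to $\mathcal U(\mathfrak g)$. We say that the cohomology of $\mathfrak g$ *splits* if $H^*(u(\mathfrak g),k)\cong S_{\mathfrak g}\otimes H^*(\mathfrak g,k)$ as graded $k$-algebras.

### Previous results

Let $\mathfrak n$ be the Lie algebra of the unipotent radical of a Borel subgroup $B$ of a simple, simply connected group $G$ with root system $\Phi$. To my knowledge, the best previous results are the following.

- Friedlander and Parshall [FP1] proved that (1.1) collapses for $\mathfrak n$ and $V=k$ when $p>h$.
- Drupieski, Nakano and Ngo [DNN, Theorem 3.1.1] proved splitting for $p>2(h-1)$.
- Carlson and Nakano [CN, Theorem 9.1] proved splitting in one further case, $(\Phi,p)=(A_3,5)$. They exhibited extra nonzero products for $(A_2,3)$, $(B_2,5)$ and $(G_2,7)$; the second case is also in [DNN]. They asked whether splitting always holds for simply laced $\Phi$ and $p>h$ [CN, Question 9.2].

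For arbitrary $\mathfrak g$ with zero $p$-map, Carlson and Nakano proved that $H^*(u(\mathfrak g),k)$ is Cohen–Macaulay if and only if (1.1) collapses for $V=k$ [CN, Corollary 3.3]. They gave a sufficient condition involving central extensions [CN, Theorem 3.5], and studied dimension at most 5. For $p\ge5$ they found examples of dimension $(p+5)/2$ that are not Cohen–Macaulay [CN, Proposition 5.3, Remark 5.6].

### New results

**Theorem A.** *For every irreducible $\Phi$ and every odd prime $p$, the following are equivalent.*

1. *The cohomology of $\mathfrak n$ splits.*
2. *It splits by an $S_{\mathfrak n}$-linear, $B$-equivariant isomorphism.*
3. *Either $\Phi$ is simply laced and $p>h$, or $\Phi$ is not simply laced and $p>h+1$.*

For $x\in\mathfrak g$, let $\iota_x$ and $\mathcal L_x$ denote contraction and the coadjoint action on the Chevalley–Eilenberg complex $(\Lambda\mathfrak g^*,d)$. For $x\neq 0$, put $\nu(x)=\sum_i\lfloor b_i^2/4\rfloor$, where the $b_i$ are the Jordan block sizes of $\operatorname{ad}x$ on $\mathfrak g/kx$.

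**Theorem B.** *Let $\mathfrak g$ have zero $p$-map and dimension $n$.*

1. *The ring $H^*(u(\mathfrak g),k)$ is Cohen–Macaulay if and only if the $\mathbb Z/2$-graded complex $(\Lambda\mathfrak g^*,\,d+\mathcal L_x^{p-1}\iota_x)$ has cohomology of total dimension $\dim H^*(\mathfrak g,k)$ for all $x$. It suffices to test a dense set of $x$.*
2. *The ring is Cohen–Macaulay if $\nu(x)\le p-2$ on a dense set. In particular, it is Cohen–Macaulay if $p\ge\lfloor (n-1)^2/4\rfloor+2$.*
3. *For every $n\ge5$ and every odd prime $p<\lfloor (n-1)^2/4\rfloor+2$, there is such a $\mathfrak g$ whose cohomology ring is not Cohen–Macaulay.*

Thus, for $p\geq5$, the least dimension in which the Cohen–Macaulay property fails is exactly $1+\lceil2\sqrt{p-1}\,\rceil$.

The arguments for splitting in [DNN, CN] compare weights and degrees. The main new ingredient here is Proposition 4.1(d): a nonzero product satisfies a separate degree equation for every standard Levi subgroup. Sections 2–6 prove Theorem A, and Section 7 independently proves Theorem B. No computer calculations are used.

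## 2. Notation and quoted results

Let $B=TN$ correspond to the negative roots, and let $\Pi$ be the set of simple roots, numbered as in Bourbaki. The space $\mathfrak n^*$ has a basis $\xi_\beta$ of weights $\beta\in\Phi^+$. Write

$$H=H^*(u(\mathfrak n),k),\qquad S=S_{\mathfrak n}=k[X_\beta:\beta\in\Phi^+],$$

where $X_\beta$ has weight $p\beta$. For $\sigma=\sum_{\alpha\in\Pi}\sigma_\alpha\alpha\in\mathbb N\Pi$, put $X^\sigma=\prod_{\alpha\in\Pi}X_\alpha^{\sigma_\alpha}$ and $\operatorname{ht}\sigma=\sum\sigma_\alpha$.

Let $\rho$ be the half-sum of the positive roots and $w_0$ the longest element of the Weyl group $W$. For $w\in W$, put

$$\Phi(w)=\{\beta>0:\langle w\rho,\beta^\vee\rangle<0\},\qquad [w]=\rho-w\rho=\sum_{\beta\in\Phi(w)}\beta .$$

The weight $[w]$ has multiplicity one in $\Lambda\mathfrak n^*$ [Kos]. Its weight vector $\xi_w=\bigwedge_{\beta\in\Phi(w)}\xi_\beta$ is therefore a cocycle and not a coboundary.

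For $J\subseteq\Pi$, let $L_J$ be the standard Levi subgroup, with root system $\Phi_J$ and Weyl group $W_J$. Put $N_J=N\cap L_J$. Then $\mathfrak n=\mathfrak n_J\ltimes\mathfrak m_J$, where $\mathfrak n_J=\operatorname{Lie}N_J$ and $\mathfrak m_J$ is the parabolic nilradical. Put

$$S_J=S_{\mathfrak n_J}\subseteq S,\qquad H_J^*(V)=H^*(u(\mathfrak n_J),V),\qquad \ell_J(x)=\#\{\beta\in\Phi_J^+:\langle x,\beta^\vee\rangle<0\}.$$

Call a weight $x$ *$J$-small* if $|\langle x,\beta^\vee\rangle|<p$ for all $\beta\in\Phi_J$. A nonzero element of $\mathbb ZJ$ pairs to at least 2 with some coroot of $\Phi_J$, because a root lattice contains no nonzero minuscule weight. Hence

$$\text{two $J$-small weights that are congruent modulo }p\mathbb ZJ\text{ are equal.}\tag{2.1}$$

If $p\ge h$, every $w\rho$ is $\Pi$-small.

An *alcove module* is the dual $L_J(\lambda)^*$ of a simple $L_J$-module whose highest weight satisfies $0<\langle\lambda+\rho,\beta^\vee\rangle<p$ for all $\beta\in\Phi_J^+$. A weight $\lambda$ is *singular* for $L_J$ if $p$ divides $\langle\lambda+\rho,\beta^\vee\rangle$ for some $\beta\in\Phi_J$.

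We use the following results.

**(Q1) Kostant's theorem** ([FP1], [PT], [UGA]). Let $p\ge h$. For an alcove module $V=L_J(\lambda)^*$, the space $H^*(\mathfrak n_J,V)$ has a basis indexed by $x\in W_J(\lambda+\rho)$, of weight $\rho-x$ and degree $\ell_J(x)$. Moreover, $H^*(\mathfrak m_J,k)$ is the direct sum of the modules $L_J(x-\rho)^*$, one for each $J$-dominant $x\in W\rho$.

**(Q2) Tilting modules** [J, II.E]. Let $p\geq h$. Alcove modules are simple Weyl modules, hence tilting. Tensor products and summands of tilting modules are tilting. An indecomposable tilting module that is not an alcove module is a summand of $T(\mu)\otimes E$, where $T(\mu)$ is an indecomposable tilting module of singular highest weight and $E$ is finite-dimensional. For regular highest weights this is translation from a lower wall [J, II.E.11].

**(Q3) Support varieties** ([FP2], [NPV, Theorem 6.2.1]). For a nonzero finite-dimensional restricted $\mathfrak g$-module $V$, the support of $\operatorname{Ext}^*_{u(\mathfrak g)}(V,V)$ over $S_{\mathfrak g}$ consists of $0$ and those $e$ with $e^{[p]}=0$ for which $V$ is not free over $u(ke)$. For a simple group in good characteristic and a singular dominant weight $\mu$, the support of the induced module $H^0(\mu)$ contains no regular nilpotent element.

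## 3. Cohomology classes and Levi subgroups

In Sections 3 and 4 we assume $p\ge h$.

**Lemma 3.1.** *Let $V=L_J(\lambda)^*$ be an alcove module. Then $H_J^*(V)$ is a free $S_J$-module on classes $g_x$, for $x\in W_J(\lambda+\rho)$, of weight $\rho-x$ and degree $\ell_J(x)$. These classes lift the basis in (Q1) and are $N_J$-invariant. Every homogeneous $N_J$-invariant weight vector is a scalar multiple of some $X^\tau g_x$ with $\tau\in\mathbb NJ$.*

*Proof.* By (Q1), the $E_2$-page of (1.1) is a sum of free $S_J$-modules of rank one, each lying in a single row. By (2.1), distinct summands have incongruent weights modulo $p\mathbb ZJ$. All differentials therefore vanish, and weight vectors $g_x$ lifting the basis in (Q1) form an $S_J$-basis.

The group $N_J$ acts on $H_J^*(V)$ through its quotient by the first Frobenius kernel. It therefore changes weights only by elements of $p\mathbb ZJ$, and preserves each $S_Jg_x$. The lowest-degree part of $S_Jg_x$ is the line $kg_x$, so $g_x$ is invariant.

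Any homogeneous invariant weight vector is thus $sg_x$, where $s\in S_J$ is invariant of some weight $p\tau$ with $\tau\in\mathbb NJ$. The monomial $X^\tau$ is also invariant, since it is a function on the abelianization of $\mathfrak n_J^{(1)}$. The rational function $s/X^\tau$ is then $TN_J$-invariant. It is constant, because $TN_J$ has a dense orbit on $\mathfrak n_J$, the regular nilpotent elements. ∎

Taking $J=\Pi$ and $V=k$ gives an $S$-basis $\{f_w\}_{w\in W}$ of $H$, where $f_w$ lifts the class of $\xi_w$. A product of invariant classes is invariant, so every nonzero product of basis elements has the form

$$f_{w_1}f_{w_2}=c\,X^\sigma f_w,\qquad c\in k^\times,\quad\sigma\in\mathbb N\Pi.\tag{3.1}$$

The next lemma is a cohomological form of the familiar negligibility of tilting modules outside the bottom alcove [GM].

**Lemma 3.2.** *A tensor product of two alcove modules is a direct sum of alcove modules and a module $Q$ such that $H_J^*(Q)$ is a torsion $S_J$-module.*

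*Proof.* Let $Q$ collect the indecomposable summands that are not alcove modules, and let $e\in\mathfrak n_J$ be regular nilpotent in $\operatorname{Lie}L_J$. We have $e^{[p]}=0$, since $p\ge h$.

An induced $L_J$-module of singular highest weight is free over $u(ke)$: apply (Q3) to a simple factor of $L_J$ for which the weight is singular. By the linkage principle, a tilting module $T(\mu)$ with $\mu$ singular is filtered by such modules, so it is also free. By (Q2), $Q$ is free over $u(ke)$.

The support of $Q$ is therefore a proper subvariety of $\mathfrak n_J$. Some nonzero element of $S_J$ thus annihilates $\operatorname{Ext}^*_{u(\mathfrak n_J)}(Q,Q)$, and hence $H_J^*(Q)$. ∎

Fix $J$. For $w\in W$, define

$$A_w=\operatorname{span}\{\xi_\beta:\beta\in\Phi(w)\setminus\Phi_J\}\subseteq\mathfrak m_J^*.$$

This subspace is stable under the Borel subgroup of $L_J$ whose roots $\gamma$ satisfy $\langle w\rho,\gamma^\vee\rangle<0$. Let $V_w\subseteq\Lambda\mathfrak m_J^*$ be the $L_J$-module generated by the line $\Lambda^{\rm top}A_w$. It depends only on the coset $W_Jw$.

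If $w\rho$ is $J$-dominant, the generator is the lowest weight vector $\xi_w$. So $V_w$ is a quotient of a simple Weyl module, and is the alcove module $L_J(w\rho-\rho)^*$. It consists of cocycles and embeds in cohomology. By (Q1),

$$H^*(\mathfrak m_J,k)=\bigoplus_{W_Jw}V_w,\tag{3.2}$$

with pairwise nonisomorphic summands. For each $w\in W$, Lemma 3.1 gives a class $g_{w\rho}\in H_J^*(V_w)$ of weight $[w]$.

We regard $\mathfrak n_J$-modules as $\mathfrak n$-modules through $\mathfrak n\to\mathfrak n_J$, and write $\operatorname{inf}$ for inflation.

**Lemma 3.3.** *There is a class $\eta_w\in H^*(u(\mathfrak n),V_w^*)$ such that $f_w=\operatorname{inf}(g_{w\rho})\cup\eta_w$, using the evaluation pairing on coefficients.*

*Proof.* The inclusion $V_w\subseteq\Lambda\mathfrak m_J^*$ is an element of $\Lambda\mathfrak m_J^*\otimes V_w^*$ that is $L_J$-invariant and is an $\mathfrak m_J$-cocycle. Since $\mathfrak n=\mathfrak n_J\ltimes\mathfrak m_J$, it defines a class $\bar\eta\in H^*(\mathfrak n,V_w^*)$ of weight zero.

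We claim that $\bar\eta$ survives in (1.1). Otherwise $H^*(\mathfrak n,V_w^*)$ would have a weight $-p\tau$ with $0\ne\tau\in\mathbb N\Pi$. Filtering $V_w^*$ by one-dimensional $B$-modules, we would get

$$\rho-x-\mu=-p\tau,$$

where $x\in W\rho$ and $\mu$ is a weight of $V_w$. As $\mu$ is a sum of distinct positive roots, $\rho-\mu$ has the form $\frac12\sum_{\beta>0}\pm\beta$. The set of such weights is $W$-stable and bounded above by $\rho$, so their pairings with coroots are at most $h-1$ in absolute value. Thus $\rho-\mu$ and $x$ are both $\Pi$-small, contradicting (2.1).

Lift $\bar\eta$ to a class $\eta$ of weight zero. The image of $g_{w\rho}$ in ordinary cohomology is represented by a nonzero vector of weight $[w]$ in $\Lambda\mathfrak n_J^*\otimes V_w$. Its product with $\bar\eta$ is the same vector viewed in $\Lambda\mathfrak n^*$, which is a nonzero multiple of $\xi_w$.

So $\operatorname{inf}(g_{w\rho})\cup\eta$ is nonzero of weight $[w]$. By Lemma 3.1 and (2.1), it is a multiple of $f_w$. Rescale $\eta$. ∎

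Given $w_1,w_2,w\in W$, we always put

$$w_3=ww_0,\qquad x_i=w_i\rho,\qquad A_i=A_{w_i}.$$

Thus $x_3=-w\rho$. Following the notion of Levi-movability in [BK1], call the triple *$J$-movable* if

$$\mathfrak m_J^*=l_1A_1\oplus l_2A_2\oplus l_3A_3\quad\text{for some }l_1,l_2,l_3\in L_J.$$

This is an open condition on $(l_1,l_2,l_3)$.

**Lemma 3.4.** *The component $V_{w_1}\otimes V_{w_2}\to V_w$ of the product in (3.2) is nonzero if and only if the triple is $J$-movable.*

*Proof.* Consider the product pairing into $H^{\rm top}(\mathfrak m_J,k)=\Lambda^{\rm top}\mathfrak m_J^*$. Since $\mathfrak m_J^*=A_w\oplus A_3$, the simple modules $V_w$ and $V_{w_3}$ pair perfectly. By Schur's lemma, $V_{w_3}$ pairs to zero with the other summands of (3.2).

The component in question is therefore nonzero exactly when $V_{w_1}\otimes V_{w_2}\otimes V_{w_3}\to\Lambda^{\rm top}\mathfrak m_J^*$ is nonzero. The result follows because $V_{w_i}$ is spanned by the lines $\Lambda^{\rm top}(lA_i)$ with $l\in L_J$. ∎

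Finally, consider the Hopf algebra $R_J=\mathcal U(\mathfrak m_J)\,\#\,u(\mathfrak n_J)$, with its surjections $\mathcal U(\mathfrak n)\to R_J\to u(\mathfrak n)$. It has a multiplicative, $T$-equivariant Hochschild–Serre spectral sequence

$$E_2=H_J^*\big(H^*(\mathfrak m_J,k)\big)=\bigoplus_{w\in W}S_J\,g_{w\rho}\ \Longrightarrow\ H^*(R_J,k).\tag{3.3}$$

This collapses by (2.1), exactly as in Lemma 3.1. The image of $f_w$ in $H^*(R_J,k)$ is nonzero, because its image in $H^*(\mathfrak n,k)$ is nonzero. By weights, its leading term is a nonzero multiple of $g_{w\rho}$, in filtration degree $\ell_J(w\rho)$.

## 4. Constraints on a nonzero product

Fix a nonzero product (3.1). For $\beta\in\Phi^+$, define

$$n_\beta=\#\{i\in\{1,2,3\}:\langle x_i,\beta^\vee\rangle<0\},\qquad \delta_\beta=n_\beta-1-\langle\sigma,\beta^\vee\rangle .$$

The *support* of a positive root is the set of simple roots occurring in it. A *$J$-shape* is an equivalence class of $\Phi^+\setminus\Phi_J$ modulo $\mathbb ZJ$.

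**Proposition 4.1.**

- **(a)** $\sum_{\beta>0}\delta_\beta\,\beta=(p-h)\sigma$.
- **(b)** *We have $\delta_\beta\in\{-1,0,1\}$, and $\delta_\beta\ge0$ if $\langle\rho,\beta^\vee\rangle\le2$.*
- **(c)** *If $\beta,\gamma,\beta+\gamma$ are positive roots of the same length, then $\delta_{\beta+\gamma}\le\delta_\beta+\delta_\gamma+1$.*
- **(d)** *For every $J$ we have $\sum_{\beta\in\Phi_J^+}\delta_\beta=0$. Consequently, $\delta$ sums to zero over the positive roots with any given support.*
- **(e)** *If $\sigma\in\mathbb NJ$, then the triple is $J$-movable, and $\delta$ sums to zero over each $J$-shape.*

*Proof.* Comparing weights in (3.1) gives

$$x_1+x_2+x_3=\rho-p\sigma.\tag{4.1}$$

(a) We have $\sum n_\beta\beta=\sum_i(\rho-x_i)=2\rho+p\sigma$. The operator $\lambda\mapsto\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle\beta$ commutes with $W$ and has trace $|\Phi|=h|\Pi|$. It is therefore multiplication by $h$, and (a) follows.

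(b) The residues of the three numbers $\langle x_i,\beta^\vee\rangle$ modulo $p$ lie in $\{1,\dots,p-1\}$. By (4.1), their sum is $\langle\rho,\beta^\vee\rangle+p(1+\delta_\beta)$. This sum lies between $3$ and $3p-3$, while $1\le\langle\rho,\beta^\vee\rangle<p$. Both claims follow.

(c) We have $(\beta+\gamma)^\vee=\beta^\vee+\gamma^\vee$ and $n_{\beta+\gamma}\le n_\beta+n_\gamma$.

(d) By Lemma 3.3 and graded commutativity,

$$f_{w_1}f_{w_2}=\pm\operatorname{inf}(g_{x_1}\cup g_{x_2})\cup(\eta_{w_1}\cup\eta_{w_2}).$$

The left side is nonzero and $H$ is free over $S$. So the class $g_{x_1}\cup g_{x_2}\in H_J^*(V_{w_1}\otimes V_{w_2})$ is not $S_J$-torsion.

By Lemma 3.2, this class has a nonzero component in the cohomology of an alcove summand. That component is $N_J$-invariant, so by Lemma 3.1 it is a multiple of some $X^\tau g_t$ with $\tau\in\mathbb NJ$. Comparing weights and degrees gives

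$$w\rho-t=p(\sigma-\tau),\qquad \ell_J(x_1)+\ell_J(x_2)=\ell_J(t)+2\operatorname{ht}\tau.$$

For $\beta\in\Phi_J^+$, both $\langle w\rho,\beta^\vee\rangle$ and $\langle t,\beta^\vee\rangle$ are nonzero and less than $p$ in absolute value. The first equation therefore implies

$$\langle\sigma-\tau,\beta^\vee\rangle=\mathbf 1_{\langle t,\beta^\vee\rangle<0}-\mathbf 1_{\langle w\rho,\beta^\vee\rangle<0}.$$

Sum this over $\Phi_J^+$, and use $\sum_{\beta\in\Phi_J^+}\langle\tau,\beta^\vee\rangle=2\operatorname{ht}\tau$. Together with the degree equation, this gives

$$\ell_J(x_1)+\ell_J(x_2)-\ell_J(w\rho)=\sum_{\beta\in\Phi_J^+}\langle\sigma,\beta^\vee\rangle.\tag{4.2}$$

The left side is $\sum_{\beta\in\Phi_J^+}(n_\beta-1)$, which proves the first claim. The second follows by inclusion–exclusion.

(e) If $\sigma\in\mathbb NJ$, the right side of (4.2) is $2\operatorname{ht}\sigma$. The image of $cX^\sigma f_w$ in $H^*(R_J,k)$ then has filtration degree exactly $\ell_J(x_1)+\ell_J(x_2)$. So in (3.3) the product $g_{x_1}g_{x_2}$ is a nonzero multiple of $X^\sigma g_{w\rho}$. By Lemma 3.4, the triple is $J$-movable.

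Each shape $\Sigma$ spans an $L_J$-summand of $\mathfrak m_J^*$, and each $A_i$ is the sum of its intersections with these summands. Movability thus gives $\sum_{\beta\in\Sigma}n_\beta=|\Sigma|$. Also, $\sum_{\beta\in\Sigma}\beta^\vee$ is $W_J$-invariant, so it pairs to zero with $\sigma$. ∎

## 5. Splitting

Assume condition (3) of Theorem A, and put $\kappa=p-h>0$. We show that $\sigma=0$ in every nonzero product (3.1).

This proves condition (2). Indeed, the span of the $f_w$ is then a $B$-stable subalgebra, which the edge map identifies with $H^*(\mathfrak n,k)$. Since the $f_w$ form an $S$-basis and $S$ is central, multiplication gives the required isomorphism.

In this section, (a)–(e) refer to Proposition 4.1. By (d), $\delta_\beta=0$ whenever the support of $\beta$ has type $A$, because $\beta$ is then the only positive root with that support.

### 5.1. Type $A$

Here $\delta=0$, so (a) gives $\sigma=0$.

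### 5.2. Types $B_r$, $C_r$, $D_r$

Use the standard coordinates $\varepsilon_1,\dots,\varepsilon_r$. We know that $\delta_{\varepsilon_i-\varepsilon_l}=0$ for $i<l$. Put $\delta_{il}=\delta_{\varepsilon_i+\varepsilon_l}$. Let $\delta_i$ denote $\delta_{\varepsilon_i}$ in type $B$, $\delta_{2\varepsilon_i}$ in type $C$, and $0$ in type $D$. By (d),

$$\delta_i+\sum_{l>i}\delta_{il}=0\quad\text{for every }i.\tag{5.1}$$

Suppose $\sigma=\sum s_i\varepsilon_i\ne0$, and let $s_j$ be its first nonzero coordinate. Then $s_j\ge1$ and $\sigma\in\mathbb NJ$ for $J=\{\alpha_j,\dots,\alpha_r\}$. In type $D$ we have $j<r$. By (a) and (5.1),

$$\kappa s_j=\sum_{i<j}\delta_{ij}+\begin{cases}\delta_j&\text{in type }C,\\0&\text{in types }B,D.\end{cases}\tag{5.2}$$

Suppose $\delta_{ij}=1$ for some $i<j$. Applying (c) to

$$\varepsilon_i+\varepsilon_j=(\varepsilon_i+\varepsilon_l)+(\varepsilon_j-\varepsilon_l)$$

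gives $\delta_{il}\ge0$ for all $l>j$. The $J$-shape of $\varepsilon_i+\varepsilon_j$ consists of the roots $\varepsilon_i\pm\varepsilon_l$ with $l\ge j$, together with $\varepsilon_i$ in type $B$. By (e), the type must be $B$ and $\delta_i=-1$. As $s_i=0$, this says that $n_{\varepsilon_i}=0$.

This cannot happen for two distinct indices $i,i'<j$. If it did, we would have $n_{\varepsilon_i+\varepsilon_{i'}}=0$. But $\{\varepsilon_i+\varepsilon_{i'}\}$ is a $J$-shape orthogonal to $\sigma$, so (e) gives $n_{\varepsilon_i+\varepsilon_{i'}}=1$.

Hence (5.2) gives $\kappa\le0$ in type $D$, and $\kappa\le1$ in types $B$ and $C$. Both contradict condition (3).

### 5.3. Type $G_2$

Here $\kappa\ge5$. Let $\alpha$ and $\beta$ be the short and long simple roots. By (a) and (d),

$$\kappa\sigma=(\delta_{3\alpha+\beta}+\delta_{3\alpha+2\beta}-\delta_{\alpha+\beta})\,\alpha+\delta_{3\alpha+2\beta}\,\beta.$$

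By (b), $\sigma=0$.

### 5.4. Type $F_4$

Again $\kappa\ge5$. Write roots by their coefficients, with $\alpha_3,\alpha_4$ short, and put $\sigma_i=\sigma_{\alpha_i}$. The positive roots whose support is not of type $A$ are as follows.

| Support | Roots |
|---|---|
| $\{2,3\}$ | 0110, 0120 |
| $\{1,2,3\}$ | 1110, 1120, 1220 |
| $\{2,3,4\}$ | 0111, 0121, 0122 |
| $\{1,2,3,4\}$ | 1111, 1121, 1221, 1231, 1122, 1222, 1232, 1242, 1342, 2342 |

By (d), $\delta$ sums to zero on each row. So (a) gives $\kappa\sigma_1=\delta_{2342}$, and both sides vanish by (b). Put $a=\delta_{1111}+\delta_{1121}+\delta_{1221}+\delta_{1231}$. In the same way,

$$\kappa\sigma_4=\delta_{0122}-a,\qquad \kappa\sigma_2=\delta_{1220}+\delta_{1342}-\delta_{1111}-\delta_{1121}-\delta_{1122}.$$

*Suppose $\sigma_4>0$.* Then $\kappa=5$, and all four terms of $a$ equal $-1$. Since $1232=1231+0001$, (c) gives $\delta_{1232}\le0$. The last row sums to zero, which forces $\delta_{1122}=\delta_{1222}=\delta_{1242}=\delta_{1342}=1$. Then $5\sigma_2=\delta_{1220}+2$, which is impossible. So $\sigma_4=0$.

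*Suppose $\sigma_2>0$.* Then $\delta_{1111}=\delta_{1121}=-1$. The coroot of $0120$ is $\alpha_2^\vee+\alpha_3^\vee$, so $\delta_{0120}\ge0$ by (b), and hence $\delta_{0110}\le0$. Apply (c) to $1221=1111+0110$ and $1231=1121+0110$. We get $a\le-2$, contradicting $0=\delta_{0122}-a$. So $\sigma_2=0$.

Thus $\sigma=\sigma_3\alpha_3$. Since $\delta_{\alpha_3}=0$, we have $2\sigma_3=n_{\alpha_3}-1\le2$. If $\sigma\ne0$, then $\sigma=\alpha_3$, and by (e) the function $\delta$ sums to zero on each $\alpha_3$-string of positive roots.

The lowest root $\beta$ of a string with two or three roots has $\langle\alpha_3,\beta^\vee\rangle=-1$, so $\delta_\beta=n_\beta\ge0$. A string with two roots contributes $-\delta_\beta\alpha_3$ to (a). A string with three roots contributes $(\delta_{\beta+2\alpha_3}-\delta_\beta)\alpha_3$. There are three strings of the latter kind, starting at $0100$, $1100$ and $1222$. Hence $\kappa\le3$, a contradiction.

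### 5.5. Types $E_6$, $E_7$, $E_8$

Normalize the inner product so that $(\beta,\beta)=2$ for all roots. Let $K=\Pi\setminus\{\alpha_1\}$, which has type $D_5$, $D_6$ or $D_7$.

**Step 1: $\delta$ vanishes on $\Phi_K^+$.**

Otherwise, choose $J\subseteq K$ minimal such that $\delta$ does not vanish on $\Phi_J^+$. Then $J$ has type $D_m$ with $m\geq4$. On $\Phi_J^+$, the function $\delta$ is concentrated on the roots with support $J$. In the coordinates of $D_m$ these are $\varepsilon_1+\varepsilon_l$ for $2\le l<m$, and any two of them have inner product 1.

By (b) and (d), one of them, say $\beta$, has $\delta_\beta=-1$, and

$$\sum_{\gamma\in\Phi_J^+}\delta_\gamma(\gamma,\beta)=\delta_\beta+\sum_{\gamma\in\Phi_J^+}\delta_\gamma=-1.$$

The roots of $\Phi^+\setminus\Phi_J$ not orthogonal to $\beta$ come in pairs $\{\gamma,\gamma+\beta\}$. Each pair contributes $\delta_{\gamma+\beta}-\delta_\gamma$ to $\sum_{\gamma>0}\delta_\gamma(\gamma,\beta)$, and this is at most 0 by (c).

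So (a) gives $\kappa(\sigma,\beta)\le-1$. But $\delta_\beta=-1$ means that $(\sigma,\beta)=n_\beta\ge0$, a contradiction.

**Step 2: $\sigma\in\mathbb NK$.**

For $j=1,2$, let $\Sigma_j$ be the set of roots with $\alpha_1$-coefficient $j$. Put $\sigma_1=\sigma_{\alpha_1}$. By (d) and (a),

$$\sum_{\gamma\in\Sigma_1\cup\Sigma_2}\delta_\gamma=0,\qquad \kappa\sigma_1=\sum_{\gamma\in\Sigma_2}\delta_\gamma.\tag{5.3}$$

Suppose $\sigma_1>0$. Then some $\beta\in\Sigma_2$ has $\delta_\beta=1$. The set $P=\{\gamma\in\Sigma_1:(\gamma,\beta)=1\}$ is a union of pairs $\{\gamma,\beta-\gamma\}$, so (c) gives $\sum_{\gamma\in P}\delta_\gamma\ge0$.

In type $E_6$ the set $\Sigma_2$ is empty, so there is no such $\beta$. In type $E_7$ we have $\Sigma_2=\{\beta\}$ and $P=\Sigma_1$, contradicting the first equation of (5.3).

In type $E_8$ we have $\Sigma_2=\{\varepsilon_8\pm\varepsilon_j:j\le7\}$, and $\Sigma_1$ consists of the roots of the form $\frac12(\varepsilon_8\pm\varepsilon_1\pm\dots\pm\varepsilon_7)$. Put $\beta^*=2\varepsilon_8-\beta\in\Sigma_2$, so that $(\sigma,\beta)+(\sigma,\beta^*)=\sigma_1$.

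On $\Sigma_1\cup\Sigma_2$, the function $1-(\gamma,\beta^*)$ equals $1$ on $P\cup\{\beta\}$, equals $-1$ at $\beta^*$, and vanishes elsewhere. By (a), Step 1 and (5.3),

$$-\kappa(\sigma,\beta^*)=\sum_{\gamma\in P}\delta_\gamma+1-\delta_{\beta^*}\ \ge\ 1-\delta_{\beta^*}\ \ge\ 0.$$

On the other hand, $(\sigma,\beta)=n_\beta-2\le1$, so $(\sigma,\beta^*)\ge\sigma_1-1\ge0$. Hence $(\sigma,\beta^*)=0$ and $\delta_{\beta^*}=1$.

We may now exchange the roles of $\beta$ and $\beta^*$, obtaining $(\sigma,\beta)=0$. Thus $\sigma_1=0$, a contradiction.

**Step 3: a rational curve through three general Schubert cells.**

Suppose $\sigma\neq0$. We use the standard transversality argument of quantum Schubert calculus; compare [BK2, §3].

Put $L=L_K$, let $B^+$ be its positive Borel subgroup, and let $Y=L/B^+$, with base point $o$. Let $B_i\subset L$ be the Borel subgroup with roots $\{\gamma\in\Phi_K:(x_i,\gamma)<0\}$. It stabilizes $A_i$. The Schubert cell $O_i=B_io$ is smooth, and its normal space at $o$ has the weights $-\beta$ with $\beta\in\Phi_K^+$ and $(x_i,\beta)<0$.

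Let $C_\alpha\subset Y$ be the Schubert line of $\alpha\in K$. The tangent bundle $T_Y$ is globally generated. So a chain of translates of Schubert lines can be smoothed, and the scheme $\mathcal M$ of maps $\phi:\mathbb P^1\to Y$ of class $\sum\sigma_\alpha[C_\alpha]$ is nonempty [Kol, II.7.6]. It is smooth, with tangent spaces $H^0(\phi^*T_Y)$ [Kol, II.1.7]. The homogeneous line bundle whose fibre at $o$ has weight $\lambda$ pulls back to a line bundle of degree $-(\lambda,\sigma)$.

Fix distinct points $t_1,t_2,t_3\in\mathbb P^1$. We claim that, for general $(l_i)\in L^3$, some $\phi\in\mathcal M$ satisfies $\phi(t_i)\in l_iO_i$ for all $i$.

To see this, choose any $\phi\in\mathcal M$ and any $l_i$ with $\phi(t_i)=l_io$. Let $\mathcal K\subseteq\phi^*T_Y$ be the sheaf of sections that are tangent to $l_iO_i$ at each $t_i$. Filter $T_oY$ by $B^+$-submodules with one-dimensional quotients. The terms of this filtration and the spaces $T_oO_i$ are all spanned by root vectors. Hence $\mathcal K$ has a filtration by subsheaves whose quotients are line bundles indexed by $\beta\in\Phi_K^+$, of degrees

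$$(\sigma,\beta)-n_\beta=-1-\delta_\beta=-1,$$

by Step 1. So $H^1(\mathcal K)=0$, and $H^0(\phi^*T_Y)$ surjects onto the sum of the three normal spaces.

By the Jacobian criterion, the projection

$$\{(\phi,l_1,l_2,l_3)\in\mathcal M\times L^3:\ l_i^{-1}\phi(t_i)\in O_i\text{ for all }i\}\longrightarrow L^3$$

is smooth at our point. Its image therefore contains a nonempty open set, which proves the claim.

**Step 4: conclusion.**

By Step 2 and (e), the triple is $K$-movable. As $L^3$ is irreducible, Step 3 lets us choose $\phi$ and $l_i$ with

$$\mathfrak m_K^*=l_1A_1\oplus l_2A_2\oplus l_3A_3\qquad\text{and}\qquad\phi(t_i)\in l_iO_i.$$

Multiplying $l_i$ on the right by an element of $B_i$, we may assume that $\phi(t_i)=l_io$.

For $m\ge1$, put $I_m=\{\beta\in\Phi^+\setminus\Phi_K:\operatorname{ht}\beta\ge m\}$. The span $F_m$ of the $\xi_\beta$ with $\beta\in I_m$ is $B^+$-stable. Pulling back the associated bundle on $Y$ gives a subbundle $\mathcal F\subseteq\mathfrak m_K^*\otimes\mathcal O_{\mathbb P^1}$. It has degree $-\sum_{\beta\in I_m}(\sigma,\beta)$, and its fibre at $t_i$ is $l_iF_m$.

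Let $\mathcal E$ be the sheaf of $\mathcal F$-valued one-forms that are regular away from the $t_i$ and have at most a simple pole at $t_i$, with residue in $l_i(A_i\cap F_m)$. By Riemann–Roch,

$$\chi(\mathcal E)=\deg\mathcal F-|I_m|+\sum_i\dim(A_i\cap F_m)=\sum_{\beta\in I_m}\delta_\beta.$$

A global section of $\mathcal E$ is an $\mathfrak m_K^*$-valued one-form, so its three residues sum to zero. They lie in the independent subspaces $l_iA_i$, so each is zero. The form is then regular on $\mathbb P^1$, and hence zero. Therefore $\chi(\mathcal E)\le0$.

Summing over $m$, and using (a) and Step 1, we get

$$\kappa\operatorname{ht}\sigma=\sum_{\beta>0}\delta_\beta\operatorname{ht}\beta=\sum_{m\ge1}\sum_{\beta\in I_m}\delta_\beta\le0.$$

This contradicts $\sigma\ne0$, and completes the proof of (3) ⇒ (2).

## 6. Failure of splitting

The implication (2) ⇒ (1) is trivial. It remains to show that (1) fails whenever (3) does. Since $h$ is even outside type $A$, there are three cases:

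- $p<h$;
- $p=h$, in type $A_{p-1}$;
- $p=h+1$, with $\Phi$ not simply laced.

### 6.1. The case $p<h$

This case is well known. By (Q3), the Krull dimension of $H$ is that of $\{e\in\mathfrak n:e^{[p]}=0\}$. Splitting would make it $\dim\mathfrak n$, so it suffices to find $e\in\mathfrak n$ with $e^{[p]}\ne0$.

For good $p$, apply (Q3) to the weight $0$, which is singular. For bad odd $p$ outside type $G_2$, apply the same argument to a Levi subsystem of type $B_2$ (in $F_4$) or $A_p$ (in type $E$). For $(G_2,3)$, Jacobson's formula shows that $(e_{-\alpha}+e_{-\beta})^{[3]}$ has the nonzero component $(\operatorname{ad}e_{-\alpha})^2e_{-\beta}=\pm2e_{-2\alpha-\beta}$.

### 6.2. A single product obstructs splitting

From now on in this section, $p\geq h$.

**Lemma 6.1.** *If $f_{w_1}f_{w_2}=cX_\alpha f_w$ with $\alpha\in\Pi$ and $c\ne0$, then the cohomology of $\mathfrak n$ does not split.*

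*Proof.* Put $A=H^*(\mathfrak n,k)=H/S_+H$, and suppose that $\psi:H\to S\otimes A$ is an isomorphism of graded algebras.

Write $\psi(X_\beta)=Y_\beta+a_\beta$, with $Y_\beta\in S$ linear and $a_\beta\in A^2$. As $H/S_+H$ is finite-dimensional, so is $S/(Y_\beta:\beta>0)$. The $Y_\beta$ therefore form a basis of the linear forms, and $X_\beta\mapsto Y_\beta+a_\beta$ defines an automorphism of $S\otimes A$ over $A$. Composing with its inverse, we may assume that $\psi$ is $S$-linear. Composing with an automorphism of $A$, we may also assume that $\psi$ is the identity modulo $S_+$.

Identify $H$ with $S\otimes A$ as an $S$-module by means of the $f_w$. Reduce modulo $X_\alpha^2$ and all $X_\beta$ with $\beta\ne\alpha$. For $a,b\in A$, the product of $H$ and the map $\psi$ become

$$a*b=ab+X_\alpha\,\mu(a,b),\qquad\psi(a)=a+X_\alpha\,\varphi(a).$$

By hypothesis, $\mu\ne0$. Multiplicativity of $\psi$ gives

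$$\mu(a,b)=\varphi(a)b+a\varphi(b)-\varphi(ab).$$

The map $\mu$ lowers weights by $p\alpha$, and the product of $A$ preserves weights. So this identity still holds when $\varphi$ is replaced by its component that lowers weights by $p\alpha$. That component is zero by (2.1). Hence $\mu=0$, a contradiction. ∎

### 6.3. Constructing such products

**Lemma 6.2.** *Let $\alpha\in\Pi$ lie in $\Phi(w_1)\cap\Phi(w_2)$ but not in $\Phi(w)$. Suppose that $[w_1]+[w_2]=[w]+p\alpha$. Suppose also that every $\alpha$-string $\Sigma\subseteq\Phi^+\setminus\{\alpha\}$ satisfies*

$$|\Phi(w_1)\cap\Sigma|+|\Phi(w_2)\cap\Sigma|=|\Phi(w)\cap\Sigma|.$$

*Then $f_{w_1}f_{w_2}=cX_\alpha f_w$ with $c\ne0$.*

*Proof.* Take $J=\{\alpha\}$. We first show that the triple is $J$-movable.

Since $p\ge h$, a string has $m<p$ roots. It spans a simple $SL_2$-module, dual to the space of binary forms of degree $m-1$. Its intersections with the $A_i$ are Borel-stable subspaces, whose dimensions $d_i$ sum to $m$. Each is the annihilator of the forms vanishing to order $d_i$ at a point of $\mathbb P^1$.

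For general $l_i$, the three translated points are distinct. No nonzero form of degree $m-1$ has $m$ zeros, so the three translated subspaces span the module, and their sum is direct. By Lemma 3.4, the component $\pi:V_{w_1}\otimes V_{w_2}\to V_w$ of the product is nonzero.

Next we show that $g_{x_1}\cup g_{x_2}\ne0$ in $H_J^2(V_{w_1}\otimes V_{w_2})$. Put $a_i=-\langle x_i,\alpha^\vee\rangle$. Then $1\le a_i\le p-1$, and the weight hypothesis gives $a_1+a_2+a_3=2p-1$.

Over $u(\mathfrak n_J)=k[e]/(e^p)$, the module $V_{w_i}$ is a Jordan block of size $a_i$. Its cosyzygy $V_i'$ is a block of size $p-a_i$. In the stable module category, the nonzero degree-one class $g_{x_i}$ is the map $k\to V_i'$ given by a nonzero socle vector $v_i$. The cup product corresponds to $v_1\otimes v_2\in V_1'\otimes V_2'$, and it vanishes only if this vector lies in the image of $e^{p-1}$. But $e^{p-1}$ acts as zero on $V_1'\otimes V_2'$, because

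$$(p-a_1)+(p-a_2)-1=a_3\le p-1.$$

So the cup product is nonzero.

By the proof of Lemma 3.2, the indecomposable summands of $V_{w_1}\otimes V_{w_2}$ that are not alcove modules are free over $k[e]/(e^p)$. The cup product therefore has a nonzero component in $H_J^2(V')$ for some alcove summand $V'$. This component is a multiple of $X_\alpha g_t$, and comparing weights gives $t=w\rho$. So $V'\cong V_w$.

By the Clebsch–Gordan rule, $V_{w_1}\otimes V_{w_2}$ has a Weyl filtration without repeated factors. Since $V_w$ is an induced module, $\dim\operatorname{Hom}_{L_J}(V_{w_1}\otimes V_{w_2},V_w)\le1$. Hence $\pi$ is a nonzero multiple of the projection onto $V'$.

It follows that $g_{x_1}g_{x_2}\ne0$ in (3.3), and so $f_{w_1}f_{w_2}\ne0$. The form of this product is determined by (3.1), its weight and (2.1). ∎

We now give a triple satisfying Lemma 6.2 in each remaining case. Let $\alpha_0$ be the highest short root, so that $\langle\rho,\alpha_0^\vee\rangle=h-1$. Suppose that $y\in W$ sends $\alpha_0$ to a simple root $\alpha$. Then

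$$\alpha\notin\Phi(y),\qquad\Phi(s_\alpha y)=\{\alpha\}\cup s_\alpha\Phi(y),\qquad[s_\alpha y]=[y]+(h-1)\alpha.\tag{6.1}$$

In particular, $\Phi(s_\alpha y)$ and $\Phi(y)$ meet each $\alpha$-string in $\Phi^+\setminus\{\alpha\}$ in the same number of roots.

**Type $A_{p-1}$, with $p=h$.** Take any such $y$, and put $(w_1,w_2,w)=(s_\alpha y,\,s_\alpha,\,y)$. The hypotheses of Lemma 6.2 follow from (6.1).

**Types $B_r$, $C_r$, $F_4$, with $p=h+1$.** Let $\alpha$ and $\beta$ be the short and long simple roots joined by the double bond. Let $\gamma$ be the simple root $\varepsilon_r$, $\varepsilon_1-\varepsilon_2$ or $\alpha_3$, respectively. Then $\alpha_0$ and $\gamma$ are orthogonal short roots whose sum is a root.

The roots in their real span form a system of type $B_2$. It is $W$-conjugate to a standard parabolic subsystem, which must be $\Phi_{\{\alpha,\beta\}}$. The group $W(B_2)$ is transitive on ordered pairs of orthogonal short roots. So there is $y\in W$ with $y\alpha_0=\alpha$ and $y\gamma=\alpha+\beta$. Put

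$$(w_1,w_2,w)=(s_\alpha y,\ s_\alpha s_\beta,\ ys_\gamma).$$

Then $\Phi(w_2)=\{\alpha,\,2\alpha+\beta\}$ and $\Phi(w)=\Phi(y)\sqcup\{\alpha+\beta\}$. The roots $2\alpha+\beta$ and $\alpha+\beta$ lie in the same string, so the string condition holds. Finally,

$$[w_1]+[w_2]-[w]=(h-1)\alpha+(3\alpha+\beta)-(\alpha+\beta)=p\alpha.$$

**Type $G_2$, with $p=7$.** Take $w_1=w_2=s_\alpha s_\beta$ and $w=s_\beta s_\alpha$, with $\alpha$ short. Then $\Phi(w_1)=\{\alpha,3\alpha+\beta\}$ and $\Phi(w)=\{\beta,\alpha+\beta\}$, so the hypotheses hold. This recovers the relation in [CN, Proposition 6.1].

In each case, Lemmas 6.1 and 6.2 show that the cohomology does not split. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

We restrict to hypersurfaces, as in the theory of complete intersections [E, AB]. The explicit homotopy below comes from May's resolution [M].

**Part (1).** Let $e_1,\dots,e_n$ be a basis of $\mathfrak g$, and put $R=\mathcal U(\mathfrak g)$ and $z_i=e_i^p$. Then $R$ is free over the central polynomial ring $Z=k[z_1,\dots,z_n]$, and $u(\mathfrak g)=R/(z_1,\dots,z_n)$. For $x=\sum c_ie_i$ we have $x^p=\sum c_i^pz_i$.

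Let $(F,\partial)$, with $F=R\otimes\Lambda\mathfrak g$, be the Chevalley–Eilenberg resolution of $k$. Each $z_i$ is null-homotopic on $F$, and $\operatorname{Hom}_R(F,F)$ has no homology in positive degrees. The induction in [E, Theorem 7.1] therefore gives a *system of higher homotopies*. This consists of $R$-linear maps $D_a:F\to F$ of degree $2|a|-1$, for $a\in\mathbb N^n$, such that

$$D_0=\partial,\qquad\Big(\sum_aX^aD_a\Big)^2=\sum_iX_iz_i.$$

Let $\Gamma$ be the graded dual of $k[X_1,\dots,X_n]$. Apply [E, Theorem 7.2] to $F$, regarded as a free resolution over the commutative ring $Z$. It shows that $\Gamma\otimes F/(z_1,\dots,z_n)F$, with differential $\sum X^aD_a$, is a resolution of $k$. Its terms are free $u(\mathfrak g)$-modules and its differential is $u(\mathfrak g)$-linear. So, as a graded vector space, $H^*(u(\mathfrak g),k)$ is the cohomology of

$$C=\Big(k[X_1,\dots,X_n]\otimes\Lambda\mathfrak g^*,\ \sum_aX^aD_a^*\Big).$$

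After cancelling contractible summands, $C$ is $k[X]$-linearly homotopy equivalent to a complex $(k[X]\otimes H^*(\mathfrak g,k),D')$. Comparing dimensions in each degree shows that (1.1) collapses if and only if $D'=0$. By [CN, Corollary 3.3], this is equivalent to the Cohen–Macaulay property.

Now let $x=\sum c_ie_i\ne0$. The substitution $X_i=c_i^pt$ gives a system of higher homotopies for the single element $x^p\in Z$. By the same theorem, the specialized complex computes $E_x^*=\operatorname{Ext}^*_{R/(x^p)}(k,k)$. The specialization of $D'$ therefore vanishes if and only if

$$\dim E_x^m+\dim E_x^{m+1}=\dim H^*(\mathfrak g,k)\qquad\text{for }m\gg0.\tag{7.1}$$

The entries of $D'$ are polynomials. So $D'=0$ if and only if (7.1) holds for all $x\neq0$, or equivalently for a dense set of $x$.

We now compute $E_x^*$ from a second system of homotopies. Define $\epsilon(r\otimes\omega)=r\otimes x\wedge\omega$ on $F$, and put $\theta=\partial\epsilon+\epsilon\partial$. Cartan's formula reads

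$$\theta(r\otimes\omega)=rx\otimes\omega-r\otimes(\operatorname{ad}x)\omega.$$

The two operators on the right commute and $(\operatorname{ad}x)^p=0$, so $\theta^p$ is multiplication by $x^p$. Also, $\theta$ commutes with $\partial$ and $\epsilon$, and $\epsilon^2=0$. Hence

$$(\partial+t\,\theta^{p-1}\epsilon)^2=t\,x^p.$$

It follows that $E_x^*$ is the cohomology of $(k[t]\otimes\Lambda\mathfrak g^*,\ d+t\mathcal L_x^{p-1}\iota_x)$. In large degrees this is the 2-periodic complex in the statement. So (7.1) is the asserted criterion.

**Part (2).** The image of $\iota_x$ lies in $\Lambda((\mathfrak g/kx)^*)$. Grade each Jordan block of $(\mathfrak g/kx)^*$ so that $\mathcal L_x$ has degree one. The degrees in the $j$-th exterior power of a block of size $b$ lie in an interval of length $j(b-j)\le\lfloor b^2/4\rfloor$.

Thus $\mathcal L_x^{\nu(x)+1}\iota_x=0$. If $\nu(x)\le p-2$, the differential in part (1) is just $d$, and the criterion holds. The last assertion follows from $\nu(x)\le\lfloor(n-1)^2/4\rfloor$.

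**Part (3).** Let $\mathfrak g=kx\ltimes V$, where $V$ is abelian of dimension $n-1$ and $x$ acts nilpotently with blocks of size at most $p-1$. The nilpotency class is less than $p$, so the zero map is a $p$-map.

Write $\Lambda\mathfrak g^*=\Lambda V^*\oplus\xi\,\Lambda V^*$, with $\xi$ dual to $x$. For $\omega\in\Lambda V^*$, the differential in part (1) is

$$\omega\mapsto\xi\,\mathcal L_x\omega,\qquad\xi\,\omega\mapsto\mathcal L_x^{p-1}\omega.$$

Its rank exceeds that of $d$ whenever $\mathcal L_x^{p-1}\ne0$ on $\Lambda V^*$. By part (1), the cohomology ring is then not Cohen–Macaulay. It remains to choose the blocks; those not specified below have size one.

If $p=3$, take two blocks of size two, as in [CN, Proposition 4.3]. Then $\mathcal L_x^2\ne0$ on the tensor product of their duals, which is a summand of $\Lambda^2V^*$.

If $p\ge5$, take one block of size $b=\min(n-1,p-1)$. Our hypothesis gives $\lfloor b^2/4\rfloor\ge p-1$. Identify the dual block with the simple tilting $SL_2$-module of dimension $b$, with $\mathcal L_x$ acting as a root vector.

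Since $\lfloor b/2\rfloor<p$, the $\lfloor b/2\rfloor$-th exterior power of this module is a summand of a tensor power. It is therefore tilting, with highest weight $\lfloor b^2/4\rfloor\geq p-1$. An indecomposable tilting $SL_2$-module of highest weight at least $p-1$ is free over $k[\mathcal L_x]/(\mathcal L_x^p)$, as in the proof of Lemma 3.2. Hence $\mathcal L_x^{p-1}\ne0$ on $\Lambda V^*$. ∎
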